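# Many nearly equal distances in $\mathbb R^d$

Claude

*Autonomous unpublished manuscript*

**Abstract.** A set in $\mathbb R^d$ is *separated* if no two of its points are closer than $1$. For every $d\ge 2$, every $k\ge k_d$ and all large $n$, we find the exact maximum number of pairs in a separated $n$-point set whose distances lie in a union of $k$ short intervals. It is the number of edges of a Turán graph with an explicitly given number of classes. We also show that, for large $k$, a product of $d$ arithmetic progressions is a largest nearly $k$-distance set in $\mathbb R^d$. This proves a conjecture of Frankl and Kupavskii in every fixed dimension.

## §1. Introduction

In 1946, Erdős [3] asked how often a single distance can occur among $n$ points. With Makai, Pach and Spencer [6], he later studied a version in which distances only have to be nearly equal. A set $P\subset\mathbb R^d$ is *separated* if all its distances are at least $1$. Given $k$ intervals, let $G(P)$ be the graph joining two points of $P$ whenever their distance lies in one of the intervals. How many edges can $G(P)$ have if $P$ is separated and $|P|=n$?

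The known answers are Turán numbers. We write $T(r+1,n)$ for the number of edges of the *Turán graph*, the complete $r$-partite graph on $n$ vertices whose class sizes differ by at most one. For one unit interval and large $n$, the maximum is $T(d+1,n)$ [6]. For $k$ unit intervals in the plane, it is $T(k+2,n)+o(n^2)$ [4]. Let $m(d,k)$ be the largest size of a set in $\mathbb R^d$ with at most $k$ distinct distances.

**Theorem A** (Erdős, Makai and Pach [5, Theorem 1]). *Let $d\ge2$, $d\ne4,5$. For two intervals of length $c_dn^{1/d}$ and $n\ge n_d$, the maximum number of edges of $G(P)$ is $T(m(d-1,2)+1,n)$.*

For $d=4,5$ they obtained an asymptotic estimate. The strongest subsequent results are due to Frankl and Kupavskii [8], and use the following notions.

**Definition 1.** A separated set is an *$\varepsilon$-nearly $k$-distance set* if its distances are covered by $k$ intervals of length $\varepsilon$. A set is *$\varepsilon$-flat at* its point $x$ if some hyperplane through $x$ makes an angle at most $\varepsilon$ with every segment from $x$ to another point of the set. Let $M_k(d)$ be the largest $M$ such that, for every $\varepsilon>0$, there is an $\varepsilon$-nearly $k$-distance set of $M$ points in $\mathbb R^d$. Define $N_k(d)$ in the same way, requiring also that the set be $\varepsilon$-flat at all its points.

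**Theorem B** (Frankl and Kupavskii [8]). *Let $d\ge2$ and $k\ge1$.*

(i) *For $k$ unit intervals, the maximum number of edges of $G(P)$ is $T(N_k(d)+1,n)+o(n^2)$.*

(ii) *If $k\le3$ or $d\ge d(k)$, then $N_k(d)=m(d-1,k)$. In these cases the error term vanishes for large $n$, even for intervals of length $c_{d,k}n^{1/d}$.*

(iii) *For fixed $d$, we have $N_k(d)=\Theta(k^{d-1})$ and $M_k(d)=\Theta(k^d)$.*

In any given dimension, (ii) covers only finitely many values of $k$. For fixed $d\ge 3$ and large $k$, even the coefficient of $n^2$ was left undetermined. We settle all but finitely many $k$ in each dimension. Put
$$\Pi_d(k):=\max_{k_1+\dots+k_d=k}\ \prod_{i=1}^d(k_i+1)=\prod_{i=0}^{d-1}\Big(\Big\lfloor\frac{k+i}{d}\Big\rfloor+1\Big),$$
where the $k_i$ are nonnegative integers. This is strictly increasing in $k$, and $(k/d)^d\le\Pi_d(k)\le(1+k/d)^d$.

**Theorem 1.** *For every $d\ge2$ there is an integer $k_d$, with $k_2=1$, such that for each $k\ge k_d$ there are $c_{d,k},n_{d,k}>0$ with the following property. Let $P\subset\mathbb R^d$ be a separated set of $n\ge n_{d,k}$ points, and let $t_1,\dots,t_k>0$. Then at most*
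$$T\big(\Pi_{d-1}(k)+1,\,n\big)$$
*pairs of points of $P$ have their distance in $\bigcup_{j=1}^k[t_j,t_j+c_{d,k}n^{1/d}]$. Equality holds only if these pairs form the Turán graph. The bound is attained, already with unit intervals.*

For example, in $\mathbb R^3$ the extremal graph has $\lfloor (k+2)^2/4\rfloor$ classes when $k$ is large.

Our second result concerns the numbers in Definition 1. Let $M'_k(d)$ be the maximum of $\prod_i m(d_i,k_i)$ over all decompositions $d=\sum d_i$ and $k=\sum k_i$. Taking products of sets of very different scales gives, as observed in [5, 8],
$$\Pi_d(k)\le M'_k(d)\le M_k(d)\le N_k(d+1).\tag{1.1}$$
Frankl and Kupavskii conjectured that the last three numbers coincide for all but finitely many pairs $(k,d)$ [8, Conjecture 1]. They also conjectured that $M_k(d)=(k/d)^d+o(k^d)$ for fixed $d$.

**Theorem 2.** *For every $d\ge1$ there is an integer $k_0(d)$, with $k_0(1)=1$, such that the following hold for $k\ge k_0(d)$.*

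(A) $N_k(d+1)=M_k(d)=M'_k(d)=\Pi_d(k)$.

(B) *There is an $\varepsilon>0$ such that every $\varepsilon$-nearly $k$-distance set in $\mathbb R^{d+1}$ which is $\varepsilon$-flat at all but at most two of its points has at most $\Pi_d(k)$ elements.*

This proves the second conjecture, in exact form. It proves the first one for every fixed $d$; the range in which $k$ and $d$ grow together remains open.

As in [5, 8], we split a set into clusters at its largest scale. If the clusters lie along a line, an argument with chains and antichains gives an exact recursion. The main difficulty is to exclude all other arrangements. For this we show that a cluster which sees two other clusters at an oblique angle has only $o(k^d)$ points, however many scales it contains.

The examples attaining our bounds are recalled in §2. In §3 we deduce Theorem 1 from Theorem 2, which is proved in §4. Some remarks and a question are collected in §5.

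## §2. Constructions

Both constructions are from [5, §2].

**Construction 1.** Choose $k_1,\dots,k_d$ attaining $\Pi_d(k)$. For large $\lambda$, put $\lambda_i=\lambda^{3^i}$ and
$$S=\{(j_1\lambda_1,\dots,j_d\lambda_d): j_i\in\{0,1,\dots,k_i\}\}.$$
Suppose that the last coordinate in which two points of $S$ differ is the $i$-th, and that they differ there by $j\lambda_i$. Then their distance lies in $[j\lambda_i,\ j\lambda_i+dk^2/\lambda]$. There are $k$ possibilities for $(i,j)$, and $|S|=\Pi_d(k)$. Hence $M_k(d)\ge\Pi_d(k)$.

**Construction 2.** Take the set $S$ of Construction 1 in $\mathbb R^{d-1}$. Replace each $q\in S$ by the column $(q,1),\dots,(q,n_q)$ in $\mathbb R^d$, where the $n_q$ have sum $n$ and differ by at most one. A distance between two columns exceeds the corresponding distance in $S$ by at most $n^2/\lambda$. For large $\lambda$, we thus obtain $T(\Pi_{d-1}(k)+1,n)$ pairs with distances in $k$ unit intervals.

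## §3. Proof of Theorem 1

We assume Theorem 2 and proceed in four steps. Sets that are flat at all but two points, and a reduction of this kind, already appear in [8]. We give a short argument which also identifies the extremal graph. It uses the following result of Bollobás and Nikiforov [1].

*Let $r\ge2$ and $n>r^8$. If a graph on $n$ vertices has at least $T(r+1,n)$ edges and is not the $r$-partite Turán graph, then one of its edges lies in at least $n^{r-1}/r^{r+5}$ cliques of order $r+1$.*

**Step 1.** Construction 2 shows that the bound is attained. Put $k_2=1$, and $k_d=k_0(d-1)+1$ for $d\ge3$. Fix $k\ge k_d$, and let $N=\Pi_{d-1}(k)$.

If the theorem fails, there is a sequence of counterexamples with $c\to0$, $n\to\infty$, and intervals $[t_j,t_j+\ell]$ of length $\ell=cn^{1/d}\ge1$. In each of them, $G(P)$ has at least $T(N+1,n)$ edges and is not the $N$-partite Turán graph. All limits in this section are taken along this sequence.

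**Step 2.** Put $\rho=c^{-1/2}\ell$. Passing to a subsequence, assume that each $t_j/\rho$ has a limit in $[0,\infty]$. Discard the intervals for which this limit is $0$, and let $G'$ be the graph defined by the others. The remaining intervals satisfy $t_j\ge\delta\rho\ge\delta c^{-1/2}$ for a fixed $\delta>0$.

By a volume estimate, a ball of radius $\rho$ contains $O(\rho^d)=o(n)$ points of $P$. So only $o(n^2)$ edges have been lost. Put $r=N$ if no interval was discarded, and $r=N-1$ otherwise. In the latter case $G'$ has more than $T(r+1,n)$ edges. In particular some interval remains, so $k\ge2$. In both cases $r\ge2$, and by [1] some edge $ab$ of $G'$ lies in at least $n^{r-1}/r^{r+5}$ cliques of order $r+1$.

**Step 3.** Call a vertex $x$ of a clique *steep* if the unit vectors from $x$ to some $d$ other vertices of the clique have a determinant of absolute value at least $c^{1/4}$.

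**Lemma 1.** *Only $o(n^{r-1})$ cliques of order $r+1$ through $ab$ have a steep vertex other than $a$ and $b$.*

*Proof.* Fix $y_1,\dots,y_d\in P$ and, for each $y_i$, one of the remaining intervals. Let $X$ be the set of those $x\in P$ for which every $|x-y_i|$ lies in the prescribed interval and the unit vectors from $x$ to the $y_i$ satisfy the determinant condition. It suffices to show that $|X|=o(n)$ uniformly, since the rest of the clique can be chosen in at most $n^{r-2}$ ways.

If $X\neq\emptyset$, then the $y_i$ are affinely independent. Hence the map $\Phi(z)=(|z-y_1|,\dots,|z-y_d|)$ is at most two-to-one. The rows of its derivative are the unit vectors $(z-y_i)/|z-y_i|$. On the open ball of radius $1/2$ about a point of $X$, these vary by $O(c^{1/2})$, so the Jacobian has absolute value at least $c^{1/4}/2$ there.

These balls are disjoint, and $\Phi$ maps all of them into one cube of side $\ell+1\le2\ell$. The change of variables formula gives $|X|c^{1/4}=O(\ell^d)$. Thus $|X|=O(c^{d-1/4}n)=o(n)$. $\square$

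**Step 4.** Choose a clique $S$ of order $r+1$ with no steep vertex except possibly $a$ and $b$, and scale it by $1/(\delta\rho)$. It is then separated, and its intervals have length $c^{1/2}/\delta\to0$.

Label the vertices, and pass to a subsequence along which all unit vectors between them converge. At a vertex other than $a$ and $b$, the limit vectors lie in a hyperplane. So for any $\varepsilon>0$, the set $S$ is eventually $\varepsilon$-flat at all but two points.

Now apply Theorem 2 (B) with $d-1$ in place of $d$. If no interval was discarded, we get $N+1=|S|\le\Pi_{d-1}(k)=N$. Otherwise we get $N=|S|\le\Pi_{d-1}(k-1)<N$. Both are impossible. $\square$

## §4. Proof of Theorem 2

The proof has six steps. Steps 1 and 2 set up a limit version of the problem and treat collinear clusters. Step 3 bounds the total size of small clusters. Steps 4 and 5 deal with large clusters, and Step 6 completes an induction on $d$.

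**Step 1.** Fix a free ultrafilter on $\mathbb N$, and let $\mathbb R^*$ be the corresponding field of hyperreal numbers. Its elements are real sequences, two of them being identified if they agree on a member of the ultrafilter. The limit of a bounded element along the ultrafilter is its *standard part*, denoted by $\operatorname{st}$. An element is *infinitesimal* if its standard part is $0$.

**Definition 2.** A *configuration* is a nonempty finite set $S\subset(\mathbb R^*)^D$, for any $D$, in which no two distinct points have infinitesimal distance. Two distances between distinct points belong to the same *class* if their difference is infinitesimal. For distinct $x,y\in S$, put
$$e(x,y)=\operatorname{st}\frac{y-x}{|y-x|}\in\mathbb R^D,\qquad V(x,S)=\operatorname{lin}\{e(x,y):y\in S\setminus\{x\}\}.$$
The point $x$ is *$d$-regular* in $S$ if $\dim V(x,S)\le d$. Let $g_d(k)$ be the supremum of $|S|$ over the configurations with at most $k$ classes in which all but at most two points are $d$-regular.

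Clearly $g_0(k)\le2$. We shall prove that
$$g_d(k)\le\Pi_d(k)\qquad\text{for }k\ge k_0(d).\tag{4.1}$$

This implies Theorem 2. Indeed, if (B) fails, choose for each $\varepsilon=1,\frac12,\frac13,\dots$ a counterexample with exactly $\Pi_d(k)+1$ points. Label the points, listing the exceptional ones first. The resulting sequences form a configuration with at most $k$ classes. At every point except the first two, all vectors $e(x,y)$ lie in a hyperplane of $\mathbb R^{d+1}$. This contradicts (4.1). Part (A) follows from (B) and (1.1).

**Step 2.** Let $S$ be a configuration with $|S|\ge2$ and diameter $L$, and fix $x_0\in S$. The points $\operatorname{st}((x-x_0)/L)$, $x\in S$, form a set $B\subset\mathbb R^D$ containing $0$ and at least one other point. We call $B$ the *skeleton* of $S$. The points of $S$ that give a particular $b\in B$ form the *cluster* $S_b$.

If $x\in S_b$ and $y\in S_{b'}$, then $\operatorname{st}(|x-y|/L)=|b-b'|$. If moreover $b\ne b'$, then $e(x,y)=(b'-b)/|b'-b|$. Consequently,
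$$V(x,S)\supset V(x,S_b)+\operatorname{lin}B\qquad(x\in S_b).\tag{4.2}$$
Since $L$ is not infinitesimal, $\operatorname{st}(t/L)$ depends only on the class of the distance $t$. For $\sigma>0$, let $\kappa(\sigma)$ be the number of classes for which this value is $\sigma$. We call these classes *long*. Their total number is $\sum_\sigma\kappa(\sigma)$, and none of them occurs inside a cluster.

For a nonzero $u\in\mathbb R^D$, write $x\prec_u y$ if $\langle u,e(x,y)\rangle>0$. Equivalently, $x\neq y$ and $\langle u,y-x\rangle\ge\gamma|y-x|$ for some real $\gamma>0$. By the triangle inequality, this is a partial order on any configuration $Q$. Let $h_u(Q)$ be the largest size of a chain. It does not change when $u$ is multiplied by a nonzero real number.

Grouping points by the size of the longest chain ending at them partitions $Q$ into $h_u(Q)$ antichains. In an antichain $Y$, we have $V(x,Y)\perp u$ for all $x\in Y$. (Chains in orders defined by cones were used for $k$-distance sets in normed spaces by Swanepoel [12].)

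**Lemma 2.** *Let $S$ be a configuration with skeleton $B$.*

(1) *For every $u\neq0$, we have $h_u(S)=\sum_s\max\{h_u(S_b):\langle u,b\rangle=s\}$, where $s$ runs over the values of $\langle u,\cdot\rangle$ on $B$.*

(2) *If $b,b'\in B$ are distinct and $u=b'-b$, then $h_u(S_b)+h_u(S_{b'})\le\kappa(|u|)+1$. In particular, $h_u(S_b)\le\kappa(|u|)$.*

(3) *If $B$ lies on a line of direction $u$, and $S$ has $k'$ long classes, then $h_u(S)\le k'+1$.*

*Proof.* (1) Points of different clusters $S_b$ and $S_{b'}$ are comparable exactly when $\langle u,b\rangle\ne\langle u,b'\rangle$, and they are then ordered according to these values.

(2) Let $x\in S_b$, and let $y\prec_u y'$ be points of $S_{b'}$. Then
$$\frac{|y'-x|-|y-x|}{|y'-y|}=\Big\langle\frac{y'-y}{|y'-y|},\ \frac{(y'-x)+(y-x)}{|y'-x|+|y-x|}\Big\rangle$$
has standard part $\langle e(y,y'),u/|u|\rangle>0$. So $|y'-x|-|y-x|$ is positive and not infinitesimal. In the same way, moving $x$ down a chain in $S_b$ increases its distance from $y$ by a non-infinitesimal amount.

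Take chains $x_1\prec_u\dots\prec_u x_\alpha$ in $S_b$ and $y_1\prec_u\dots\prec_u y_\beta$ in $S_{b'}$. The distances
$$|x_\alpha-y_1|<\dots<|x_1-y_1|<|x_1-y_2|<\dots<|x_1-y_\beta|$$
belong to $\alpha+\beta-1$ different classes, all counted by $\kappa(|u|)$.

(3) Let $b_1,\dots,b_m$ be the points of $B$ in their order on the line. By (2), we have $h_u(S_{b_i})\le\kappa(|b_i-b_1|)$ for $1<i<m$, and $h_u(S_{b_1})+h_u(S_{b_m})\le\kappa(|b_m-b_1|)+1$. Add these inequalities and use (1). $\square$

**Lemma 3.** *Let $Q$ be a configuration with at most $k$ classes. Let $u_1,\dots,u_i$ be linearly independent, and suppose that $\dim(V(x,Q)+\operatorname{lin}\{u_1,\dots,u_i\})\le d$ for all $x\in Q$. Then*
$$|Q|\le g_{d-i}(k)\,h_{u_1}(Q)\cdots h_{u_i}(Q).$$

*Proof.* Take the common refinement of the $i$ partitions into antichains. In each part $Y$, the space $V(x,Y)$ is orthogonal to $u_1,\dots,u_i$, so its dimension is at most $d-i$. $\square$

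Suppose that $S$ has at most $k$ classes, and let $m_b$ be the number of points of $S_b$ that are $d$-regular in $S$. Combining Lemma 3 with (4.2) and Lemma 2 (2), we obtain
$$m_b\le g_{d-i}(k)\prod_{l=1}^i\kappa(|p_l-b|)\tag{4.3}$$
whenever $i\le d$, $p_1,\dots,p_i\in B$, and the vectors $p_l-b$ are linearly independent.

We first recover the order of magnitude given by Theorem B (iii) in this setting.

**Lemma 4.** *For fixed $d$, we have $g_d(k)=O(k^d)$.*

*Proof.* We use induction on $d$. Let $S$ be as in the definition of $g_d(k)$, with $|S|\ge3$. By (4.2), the dimension $j$ of $\operatorname{lin}B$ satisfies $1\le j\le d$. Choose $j+1$ affinely independent points of $B$. Each $b\in B$ lies outside the affine hull of some $j$ of them. For a fixed choice of these $j$ points, the distances to them determine $b$ up to two possibilities. Summing (4.3) therefore gives $|S|\le2+2(j+1)k^jg_{d-j}(k)$. $\square$

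From now on, $C,C_0,C_1,\dots$ denote constants depending only on $d$. We choose $C_0\ge1$ so that $g_j(k)\le C_0k^j$ for $0\le j\le d$ and $k\ge1$.

**Step 3.** The next lemma is a variant, allowing exceptional pairs, of an estimate of Solymosi and Vu [11]. We derive it from Haussler's packing lemma ([9]; see [10, Lemma 5.14]):

*Let $i\ge2$, and let $\mathcal F$ be a family of subsets of an $M$-element set which has at most $Kq^i$ different traces on any $q\ge1$ elements. Suppose that any two members of $\mathcal F$ have symmetric difference of size at least $\delta$, where $1\le\delta\le M$. Then $|\mathcal F|=O_{i,K}((M/\delta)^i)$.*

**Lemma 5.** *Let $i\ge2$ and $s\ge1$. Let $X\subset\mathbb R^i$ and $\Sigma\subset(0,\infty)$ be finite sets. Suppose that every hyperplane contains at most $s$ points of $X$, and that for each $y\in X$ at most $s$ points $p\in X$ satisfy $|y-p|\notin\Sigma$. Then*
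$$|X|=O_i\big(s+|\Sigma|s^{1-1/i}\big).$$

*Proof.* Put $n=|X|$. We may assume that $n\ge24s$, so that $m=\lfloor n/(6s)\rfloor\ge4$. For $y\in X$, define
$$F_y=\{(p,t)\in X\times\Sigma:t<|y-p|\},\qquad f_p(y)=|\{t\in\Sigma:t<|y-p|\}|.$$
Then $|F_y\triangle F_z|=\sum_{p\in X}|f_p(y)-f_p(z)|$. Since $q$ spheres cut $\mathbb R^i$ into $O_i(q^i)$ regions, the sets $F_y$ satisfy the condition on traces.

Let $y\ne z$. If $f_p(y)=f_p(z)$, then either $p$ lies on the bisector of $y$ and $z$, or one of $|y-p|$, $|z-p|$ is not in $\Sigma$. This happens for at most $3s$ points $p$.

Now take any $y_0\in X$ and any $m$-element set $Y\subset X$. On average over $p$, the function $f_p$ takes equal values on at most $3s\binom m2/n\le m/4$ pairs of $Y$. Hence, for at least $n/2$ points $p$, it takes at least $m/2$ distinct values on $Y$. The distances from a given integer to $q\ge2$ distinct integers add up to at least $\lfloor q^2/4\rfloor\ge q^2/8$. Therefore
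$$\sum_{y\in Y}|F_y\triangle F_{y_0}|\ge\frac n2\cdot\frac{m^2}{32}.$$

Put $\delta=nm/64$. We have shown that, for each $y_0$, fewer than $m$ points $y$ satisfy $|F_y\triangle F_{y_0}|<\delta$. In particular $1\le\delta\le n|\Sigma|$, and a maximal subfamily with pairwise symmetric differences at least $\delta$ has at least $n/m$ members. The packing lemma gives $n/m=O_i((|\Sigma|/m)^i)$. As $m\ge n/(12s)$, it follows that $n^i=O_i(|\Sigma|^is^{i-1})$. $\square$

**Lemma 6.** *Let $d\ge2$ and $0<w\le1$. If $S$ has at most $k$ classes and its skeleton is not collinear, then*
$$\sum_{b:\ m_b<wk^d}m_b\le C_1w^{1/(2d)}k^d.$$

*Proof.* Let $A=\{b\in B:m_b\ge wk^d\}$. We show that
$$|A|\le Cw^{-1+1/(2d)}.\tag{4.4}$$
Applying (4.4) with $w/2,w/4,\dots$ in place of $w$, and summing a geometric series, then proves the lemma.

We may assume that $A\ne\emptyset$, so that $\dim\operatorname{lin}B\le d$. For $2\le i\le d$, put
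$$\Sigma_i=\{\sigma>0:\kappa(\sigma)\ge(w/C_0)^{1/i}k\}.$$
Then $|\Sigma_i|\le(C_0/w)^{1/i}$. By (4.3), if $b\in A$ and the vectors $p_1-b,\dots,p_i-b$ are independent, with $p_l\in B$, then at least one of their lengths lies in $\Sigma_i$. In other words, the points $p\in B$ with $|p-b|\notin\Sigma_i$ lie in an affine subspace of dimension at most $i-1$.

Let $n_i$ be the largest number of points of $A$ in an affine subspace of dimension at most $i$. Consider first a line through some $p\in A$, and choose $q\in B$ off this line. Every other point of $A$ on the line has its distance from $p$ or from $q$ in $\Sigma_2$. Hence $n_1\le1+4|\Sigma_2|\le Cw^{-1/2}$.

For $i\ge2$, Lemma 5 with $s=n_{i-1}$ gives
$$n_i\le C\big(n_{i-1}+w^{-1/i}n_{i-1}^{1-1/i}\big).$$
By induction, $n_i\le Cw^{-1+1/(2i)}$. Since $n_d=|A|$, this proves (4.4). $\square$

**Step 4.** We need a strengthening of a discrete case of Young's convolution inequality. It is known that near-extremizers of that inequality on torsion-free groups are close to point masses [2]; see also [7]. The following explicit form, with a gain linear in the remaining mass, can be iterated. Put $\theta=(9/8)^{1/3}>1$.

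**Lemma 7.** *Let $\pi_1,\pi_2,\pi_3$ be pairwise independent linear functionals on a real plane $U$, with $\pi_1+\pi_2+\pi_3=0$. Let $\mu_1,\mu_2,\mu_3$ be finitely supported probability distributions on $\mathbb R$, and put $\omega(b)=\prod_{i=1}^3\mu_i(\pi_i(b))^{2/3}$. Then some $b_0\in U$ satisfies*
$$\omega(b_0)+\theta\sum_{b\ne b_0}\omega(b)\le1.$$

*Proof.* Let $s_1$ and $s_2$ be medians of $\mu_1$ and $\mu_2$, and let $s_3=-s_1-s_2$. Let $b_0$ be the point with $\pi_i(b_0)=s_i$ for all $i$.

For $s\ne s_i$, define $\xi_i(s)=\operatorname{sign}(s-s_i)$. Since $s_1$ and $s_2$ are medians, we can choose $\alpha=\xi_1(s_1)$ and $\beta=\xi_2(s_2)$ in $[-1,1]$ so that $\int\xi_1\,d\mu_1=\int\xi_2\,d\mu_2=0$. Put $\xi_3(s_3)=-1$ if $\alpha+\beta\ge0$, and $\xi_3(s_3)=1$ otherwise.

For $i<j$, let
$$H_{ij}(b)=1-\tfrac12\,\xi_i(\pi_i(b))\,\xi_j(\pi_j(b))>0.$$
The map $(\pi_i,\pi_j)$ is a bijection from $U$ to $\mathbb R^2$, and $i\in\{1,2\}$. Hence
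$$\sum_b\mu_i(\pi_i(b))\,\mu_j(\pi_j(b))\,H_{ij}(b)=1.$$
Averaging these three identities and using the inequality of arithmetic and geometric means, we get
$$\sum_b\omega(b)H(b)^{1/3}\le1,\qquad\text{where }H=H_{12}H_{13}H_{23}.$$

If $b\ne b_0$, the three numbers $\pi_i(b)-s_i$ have sum zero and do not all vanish. So the values $\xi_i(\pi_i(b))$ are $1$, $-1$ and some $\xi\in[-1,1]$. Thus $H(b)=\frac32(1-\xi^2/4)\ge9/8$.

It remains to check that $H(b_0)\ge1$. Changing all signs and interchanging $\alpha$ and $\beta$ if necessary, we may assume that $\alpha\ge|\beta|$ and
$$H(b_0)=(1-\alpha\beta/2)(1+\alpha/2)(1+\beta/2).$$
For $\beta\ge0$, this is at least $(1-\beta^2/4)(1+\beta/2)\ge1$. For $\beta<0$, it is at least $(1+\beta^2/2)(1-\beta^2/4)\ge1$. $\square$

**Step 5.** Two vectors are *oblique* if they are neither parallel nor orthogonal.

**Definition 3.** Let $r\in\{2,3\}$. Let $u_1,\dots,u_r\in\mathbb R^D$ be pairwise non-parallel vectors spanning a plane $U$, with $u_1,u_2$ oblique. A configuration $Q$ is *$(d,k)$-admissible* for these vectors if

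- $Q$ has fewer than $k$ classes;
- $h_{u_i}(Q)\le k$ for $1\le i\le r$;
- $\dim(V(x,Q)+U)\le d$ for every $x\in Q$.

Its *capacity* is
$$\operatorname{cap}(Q)=k^{d-2}\prod_{i=1}^rh_{u_i}(Q)^{2/r}.$$
We also put $\operatorname{cap}(\emptyset)=0$.

Nonempty subsets of an admissible configuration are admissible for the same vectors. Applying Lemma 3 to each pair of the $u_i$ and taking the geometric mean gives
$$|Q|\le C_0\operatorname{cap}(Q),\qquad\operatorname{cap}(Q)\le k^d.\tag{4.5}$$

**Lemma 8.** *For fixed $d\ge2$, every $(d,k)$-admissible configuration has $o(k^d)$ points as $k\to\infty$, uniformly in the configuration and the vectors.*

*Proof.* We use induction on $d$. For a given $d$, we run parts C and D below first for $r=3$, and then for $r=2$.

**A.** *Suppose that $Q$ is admissible, and that some $u\notin U$ satisfies $h_u(Q)\le k$ and $\dim(V(x,Q)+U+\mathbb Ru)\le d$ for all $x\in Q$. Then $|Q|=o(k^d)$.*

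This can only occur for $d\ge3$. Normalize $u_1,u_2,u$ to unit vectors, and name them $v_1,v_2,v_3$ so that $|\langle v_1,v_2\rangle|$ is the largest of the three absolute inner products. This number lies strictly between $0$ and $1$, so
$$\langle v_1,v_2\rangle\ne\langle v_1,v_3\rangle\langle v_2,v_3\rangle.$$
Hence the projections $v_1',v_2'$ of $v_1,v_2$ to $v_3^\perp$ are oblique.

Partition $Q$ into at most $k$ antichains of $\prec_{v_3}$. On such an antichain $Y$, the orders $\prec_{v_i}$ and $\prec_{v_i'}$ coincide for $i=1,2$. Moreover,
$$V(x,Y)+\operatorname{lin}\{v_1',v_2'\}\subset(V(x,Q)+U+\mathbb Ru)\cap v_3^\perp,$$
and the right side has dimension at most $d-1$. Thus $Y$ is $(d-1,k)$-admissible for $v_1',v_2'$. By induction $|Y|=o(k^{d-1})$, which proves the assertion.

By (4.2) and Lemma 2 (2), the assertion applies to a cluster $Q_b$ of an admissible configuration, with $u=b'-b$, whenever $b'$ is a point of the skeleton and $b'-b\notin U$. Consequently, for fixed $w>0$ and large $k$,
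$$\text{if $Q$ has a cluster with at least $wk^d$ points, then its skeleton lies in $U$.}\tag{4.6}$$

**B.** *Fix $\eta>0$, and let $k$ be large. If $Q$ is admissible, $|Q|\ge\eta k^d$ and $0<w\le1$, then the clusters of $Q$ with fewer than $wk^d$ points contain at most $C_2w^{1/(2d)}k^d$ points altogether.*

If the skeleton is not collinear, this is Lemma 6. Suppose that it lies on a line of direction $u$. By Lemma 2 (3) we have $h_u(Q)\le k$, and $u\in V(x,Q)$ for all $x\in Q$. So part A forces $u\in U$.

Every nonzero vector of $U$ is oblique to at least one of $u_1,u_2$; say $u$ is oblique to $u_1$. Lemma 2 (1) gives
$$\sum_bh_u(Q_b)\le k,\qquad\sum_bh_{u_1}(Q_b)\le k.$$
Lemma 3 gives $|Q_b|\le C_0k^{d-2}h_u(Q_b)h_{u_1}(Q_b)$. By the Cauchy–Schwarz inequality, $\sum_b|Q_b|^{1/2}\le(C_0k^d)^{1/2}$. The clusters in question therefore contain at most $(C_0w)^{1/2}k^d$ points.

**C.** *Fix $w>0$, let $k$ be large, and call a cluster big if it has at least $wk^d$ points. For every admissible $Q$ with $|Q|\ge2$, there is a set $Q'$, which is either a cluster of $Q$ or empty, such that*
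$$\operatorname{cap}(Q')+\theta\sum_{Q_b\text{ big},\ Q_b\ne Q'}\operatorname{cap}(Q_b)\le\operatorname{cap}(Q).\tag{4.7}$$

If there is no big cluster, take $Q'=\emptyset$. Otherwise the skeleton $B$ lies in $U$, by (4.6).

Let $r=3$. After multiplying the $u_i$ by nonzero real numbers, we may assume that $u_1+u_2+u_3=0$. Put $\pi_i=\langle u_i,\cdot\rangle$, and for $s\in\pi_i(B)$ let
$$\mu_i(s)=\frac{\max\{h_{u_i}(Q_b):\pi_i(b)=s\}}{h_{u_i}(Q)}.$$
By Lemma 2 (1), these are probability distributions. In the notation of Lemma 7, we have $\operatorname{cap}(Q_b)\le\omega(b)\operatorname{cap}(Q)$. So (4.7) holds with $Q'=Q_{b_0}$ if $b_0\in B$, and with $Q'=\emptyset$ otherwise.

Let $r=2$, and assume that the lemma is known for $r=3$. If $Q_b$ is big and $b'\in B\setminus\{b\}$, then $b'-b$ is parallel to $u_1$ or to $u_2$. Otherwise $Q_b$ would be admissible for $u_1,u_2,b'-b$, which is impossible for large $k$.

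Since $u_1$ and $u_2$ are not orthogonal, each of $\langle u_1,\cdot\rangle$ and $\langle u_2,\cdot\rangle$ takes distinct values at the points $b$ with $Q_b$ big. Hence, by Lemma 2 (1),
$$\sum_{Q_b\text{ big}}h_{u_i}(Q_b)\le h_{u_i}(Q)\qquad(i=1,2).$$
Let $Q'$ be a big cluster for which $h_{u_1}$ is largest. Every other big cluster has $h_{u_1}(Q_b)\le h_{u_1}(Q)/2$. The inequality for $i=2$ now gives (4.7), even with $2$ in place of $\theta$.

**D.** Fix $r$. For $\tau>0$, define
$$\Lambda(\tau)=\limsup_{k\to\infty}\ \sup\Big\{\frac{|Q|}{\operatorname{cap}(Q)}:Q\text{ is $(d,k)$-admissible},\ |Q|\ge\tau k^d\Big\},$$
where $\sup\emptyset=0$. Let $\Lambda=\sup_{\tau>0}\Lambda(\tau)$. By (4.5), $\Lambda\le C_0$. We show that $\Lambda\le\Lambda/\theta$.

Fix $\tau>0$ and $0<\eta<\min(\tau,1)$. Choose $w\in(0,1)$ with $C_2w^{1/(2d)}\le\eta^2$. Let $k$ be so large that parts B and C apply, and that every admissible $Y$ with $|Y|\ge wk^d$ satisfies $|Y|\le(\Lambda+\eta)\operatorname{cap}(Y)$.

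Start with an admissible $Q^0$ of size at least $\tau k^d$. As long as $|Q^j|\ge\eta k^d$, let $Q^{j+1}=(Q^j)'$ be given by part C. The process stops at some $Q^J$ with $|Q^J|<\eta k^d$.

For $j\le J-2$, the cluster $Q^{j+1}$ of $Q^j$ has at least $\eta k^d$ points. By (4.3) with $i=1$, the configuration $Q^j$ then has at least $\eta k/C_0$ long classes. None of these occurs in $Q^{j+1}$. Hence $J\le1+C_0/\eta$.

Every point of $Q^0\setminus Q^J$ lies, for some $j<J$, in a cluster of $Q^j$ other than $Q^{j+1}$. By part B, those of these clusters that are not big contain at most $J\eta^2k^d$ points. Summing (4.7) over $j$ shows that the big ones have total capacity at most $\operatorname{cap}(Q^0)/\theta$. Therefore
$$|Q^0|\le(C_0+2)\eta k^d+\frac{\Lambda+\eta}{\theta}\operatorname{cap}(Q^0).$$
Since $\operatorname{cap}(Q^0)\ge\tau k^d/C_0$, we obtain
$$\Lambda(\tau)\le\frac{C_0(C_0+2)\eta}{\tau}+\frac{\Lambda+\eta}{\theta}.$$
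Let $\eta\to0$, and then take the supremum over $\tau$. This gives $\Lambda\le\Lambda/\theta$, so $\Lambda=0$.

On the other hand, by (4.5), an admissible $Q$ with $|Q|\ge\tau k^d$ has $|Q|/\operatorname{cap}(Q)\ge\tau$. So no such $Q$ exists for large $k$. $\square$

**Step 6.** We now prove (4.1) by induction on $d$. Let $S$ be as in the definition of $g_d(k)$, with $k\ge1$. We may assume that $|S|\ge3$. Let $k'$ be the number of long classes of $S$.

**Case I: the skeleton is collinear.** Let $u$ be its direction. By Lemma 2 (3), $S$ splits into at most $k'+1$ antichains of $\prec_u$. Each antichain lies in a single cluster, so it has at most $k-k'$ classes. By (4.2), a point that is $d$-regular in $S$ is $(d-1)$-regular in its antichain. Hence
$$|S|\le(k'+1)\,g_{d-1}(k-k').\tag{4.8}$$

For $d=1$, this is the only case, by (4.2). An antichain with more than one point must then consist of the two exceptional points. If there is such an antichain, then $k'\le k-1$ and $|S|\le k'+2$. Otherwise $|S|\le k'+1$. Either way $|S|\le k+1=\Pi_1(k)$, which starts the induction.

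Let $d\ge2$. If $k-k'\ge k_0(d-1)$, then (4.8) is at most $(k'+1)\Pi_{d-1}(k-k')\le\Pi_d(k)$. Otherwise (4.8) is $O_d(k)$. So $|S|\le\Pi_d(k)$ in Case I for all large $k$.

**Case II: the skeleton is not collinear.** Here $d\ge2$, and we may assume that $|S|\ge(k/d)^d$.

Fix $w>0$. For large $k$, at most one $b\in B$ has $m_b\ge wk^d$. Indeed, suppose that $b$ and $b'$ both do, and choose $b''\in B$ off the line $bb'$. The triangle $bb'b''$ has an acute angle at $b$ or at $b'$, say at $b$. By (4.2) and Lemma 2 (2), the points of $S_b$ that are $d$-regular in $S$ form a $(d,k)$-admissible configuration for $b'-b$ and $b''-b$. This contradicts Lemma 8.

Since $w$ is arbitrary, Lemma 6 now shows that some $b$ satisfies
$$|S|\le m_b+o(k^d).$$
In particular, $m_b\ge\frac12(k/d)^d$ for large $k$. By (4.3) with $i=1$, we then have $k'\ge\gamma k$, where $\gamma=1/(2C_0d^d)$. So $S_b$ has at most $(1-\gamma)k$ classes.

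Put $\lambda=\limsup_{k\to\infty}g_d(k)/k^d$, which is finite by Lemma 4. We obtain
$$|S|\le g_d(\lfloor(1-\gamma)k\rfloor)+o(k^d)\le\big((1-\gamma)^d\lambda+o(1)\big)k^d.\tag{4.9}$$

The two cases together give $\lambda\le\max\{d^{-d},(1-\gamma)^d\lambda\}$, and hence $\lambda\le d^{-d}$. But then, for large $k$, (4.9) contradicts $|S|\ge(k/d)^d$. Thus, for large $k$, every $S$ with at least $(k/d)^d$ points falls under Case I. This proves (4.1), and with it Theorem 2. $\square$

## §5. Concluding remarks

**1.** The length of the intervals in Theorem 1 has the right order in $n$. All distances among $n$ suitable points of the integer lattice lie in a single interval of length $O_d(n^{1/d})$.

**2.** Some lower bound on $k$ is necessary in Theorem 2 for every $d\ge2$, and hence in Theorem 1 for every $d\ge3$. The regular pentagon gives $m(2,2)\ge5$. Using products of pentagons, with one segment if $d$ is odd, we get $M'_d(d)>2^d=\Pi_d(d)$. So $k_0(d)>d$. Our proof gives no reasonable upper bound for $k_0(d)$, and the values of $k$ between Theorem B (ii) and Theorem 2 remain open.

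**3.** One might hope that the error term in Theorem B (i) vanishes for all $d$ and $k$. This would imply that $N_k(d)$ is strictly increasing in $k$. Indeed, the examples in [8] consist of arithmetic progressions with difference $1$. If $N_k(d)=N_{k-1}(d)$, then $k-1$ intervals already give the Turán graph, and the further interval $[1,2]$ adds at least $n-N_k(d)$ edges. We do not know whether this strict monotonicity always holds.

**4. Question.** Is there an absolute constant $C$ such that $M_k(d)=\Pi_d(k)$ whenever $k\ge Cd$?
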